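\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}{Claim}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ch}{\operatorname{ch}}

\title{The Fractional Chromatic Number of Normed Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The unit distance graph of a normed plane $X$ joins two points when their
distance is 1. We write $\chi_f(X)$ for its fractional chromatic number.
Cranston and Rabern proved that $\chi_f(X)\ge 76/21\approx3.6190$ when the norm
is Euclidean. We raise the constant and remove the hypothesis on the norm:
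every normed plane satisfies $\chi_f(X)\ge 11/3\approx 3.6667$. The best bound
previously recorded for arbitrary norms was $7/2$, and no constant above 4 is
possible. It follows that, in every normed plane, a measurable set avoiding
distance 1 has upper density at most $3/11$. The proof uses no computer. For
the Euclidean norm itself larger, computer-assisted bounds are known, and we do
not improve them.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{normed plane} $X$ is $\R^2$ equipped with a norm $\|\cdot\|$. Its
\emph{unit distance graph} has an edge between $x$ and $y$ whenever
$\|x-y\|=1$. A fractional coloring of a graph $G$ is a nonnegative weighting of
its independent sets that covers every vertex with weight at least 1, and
$\chi_f(G)$ is the least total weight of such a coloring. We let $\chi_f(X)$ be
the supremum of $\chi_f(G)$ over the finite subgraphs $G$ of the unit distance
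graph. Recall that $\chi_f(G)$ is at least the reciprocal of the independence
ratio of $G$.

Nearly all work on $\chi_f(X)$ concerns the Euclidean plane. There the Moser
spindle gives the lower bound $7/2$. By attaching many spindles to a piece of
the triangular lattice, Fisher and Ullman obtained $32/9$ (see~\cite{SU}).
Cranston and Rabern~\cite{CR} analyzed arbitrarily large graphs of this kind by
discharging and proved the bound $76/21$; they also outlined a refinement to
$105/29\approx3.6207$. Later progress has relied on computers. Bellitto,
P\^echer, and S\'edillot~\cite{BPS} reached $3.8991$, Matolcsi, Ruzsa, Varga,
and Zs\'amboki~\cite{MRVZ} reached 4, and D\'ucz and Varga~\cite{DV} passed 4.
Using a rigidity theorem from~\cite{OAI}, Li and Su~\cite{LS} showed that the
infimum of the independence ratios of finite unit distance graphs equals $m_1$,
the supremum of the upper densities of measurable sets avoiding distance 1.
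Together with the bound $m_1\le0.2470$ of Ambrus, Csisz\'arik, Matolcsi, Varga,
and Zs\'amboki~\cite{ACMVZ}, this gives the current Euclidean record,
$\chi_f>4.048$.

Much less is known for other norms, where rotations are no longer available.
Chilakamarri~\cite{Chi} showed that every normed plane contains a Moser spindle,
so $\chi_f(X)\ge7/2$. To our knowledge, this is the best bound on record that
holds for all norms. The Euclidean record does not extend to all norms. The
plane with the maximum norm is 4-colorable, and Alon, Buci\'c, and
Sauermann~\cite{ABS} proved the same for almost all norms, in the sense of Baire
category. The value 4 is attained when the unit ball is a parallelogram or a
hexagon; see Bachoc, Bellitto, Moustrou, and P\^echer~\cite{BBMP}.

In this paper we prove that
\[
\chi_f(X)\ge\frac{11}{3}\qquad\text{for every normed plane $X$}
\]
(Theorem~\ref{main}). This strengthens the theorem of~\cite{CR} in both its
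constant and its scope. Our method also answers the question, asked
in~\cite{CR}, of whether the graphs constructed there have fractional chromatic
number greater than $105/29$ in the limit. They do (Corollary~\ref{CRgraphs}).
We stress two limitations. For the Euclidean norm, $11/3$ is smaller than the
bounds in~\cite{BPS,MRVZ,DV,LS}. Also, the natural conjecture for all norms is
$\chi_f(X)\ge4$, and we neither prove nor disprove it.

From Fisher--Ullman and Cranston--Rabern we take the idea of attaching spindles
to a triangular lattice, and of exploiting the edges between parallel spindles.
The use of discharging, and the second triangle in the proof of
Lemma~\ref{gain}, follow the treatment of spindle blocks in~\cite{CR}. There
are three new ingredients. We show that a spindle can be profitable only at the
end of a run of parallel diagonals. We use a topological argument to find, in
every norm, two lattices joined by spindles in two directions at once. Finally,
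we prove a sharp inequality for independent sets in the triangular lattice.

\section{A First Lower Bound}
\label{first}

In this section we fix notation and recover the bound $7/2$ in a form that we
can later improve.

We write the triangular lattice as
\[
\T=\{(i,j)\in\Z^2: i+j\text{ is even}\},
\]
and we draw $(i,j)$ at the point $(i/2,\,j\sqrt3/2)$. Distances, angles, and
symmetries in $\T$ always refer to this drawing. The \emph{neighbors} of the
origin are $(\pm2,0)$ and $(\pm1,\pm1)$, and they make $\T$ a graph. The six
vectors $(0,\pm2)$ and $(\pm3,\pm1)$, of length $\sqrt3$, are the
\emph{diagonals}. They form three opposite pairs, which we call \emph{axes}.
The vectors of length 2 are $(\pm4,0)$ and $(\pm2,\pm2)$.

A \emph{frame} in $X$ is a group homomorphism $\varphi:\T\to X$ that sends each
neighbor of the origin to a unit vector. Two frames $\varphi$ and $\varphi'$ are
\emph{tied along the axis} $\{w,-w\}$ if $\|\varphi(w)-\varphi'(w)\|=1$. In that
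case let $u$ and $v$ be the common neighbors of $0$ and $w$. The images of
$0,u,v,w$ under the two frames form a Moser spindle.

Fix finitely many frames, some of them tied. Their images generate a subgroup
$\Lambda\cong\Z^r$ of $X$. Let $S$ be the finite set of unit vectors consisting
of the images of the neighbors of the origin and the vectors
$\pm(\varphi(w)-\varphi'(w))$ coming from the ties. Call $J\subseteq\Lambda$
\emph{independent} if no two of its points differ by an element of $S$. A subset
of $\Lambda$ or of $\T$ is \emph{periodic} if it is invariant under a subgroup
of finite index. For a periodic set $J$ we write $|J|$ for its density. The
next lemma is standard; compare~\cite[Theorem~2]{MRVZ}.

\begin{lem}
\label{periodic}
Suppose that every periodic independent subset of $\Lambda$ has density at most
$\rho$. Then for every $\varepsilon>0$ there is a finite set $P\subset X$ whose
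unit distance graph has independence ratio at most $\rho+\varepsilon$.
\end{lem}
\begin{proof}
Identify $\Lambda$ with $\Z^r$, and let $c$ be the largest absolute value of a
coordinate of a vector in $S$. Let $P=\{1,\dots,n\}^r$. If $J\subseteq P$ has no
two points at distance 1, then $J+(n+c)\Z^r$ is periodic and independent. So
$J$ has at most $\rho(n+c)^r$ points. Now take $n$ large.
\end{proof}

Let $I\subseteq\T$ be a periodic independent set, and let $w$ be a diagonal. A
\emph{$w$-cover} of $I$ is a triple $(A,B,T)$ of periodic independent subsets of
$\T$ such that
\begin{itemize}
\item $I$, $A$, $B$ are pairwise disjoint;
\item $T$, $A$, $B$ are pairwise disjoint; and
\item if $x\in T$, then $x+w\notin I$.
\end{itemize}
The \emph{gain} of the cover is $|I|+|A|+|B|+|T|-1$. We let $b_w(I)$ be the
supremum of the gains of all $w$-covers of $I$.

Covers arise as follows. Let $J\subseteq\Lambda$ be periodic and independent,
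with density $\delta$, and let $\varphi$ be one of our frames. For
$z\in\Lambda$, the \emph{layer} at $z$ is
\[
I_z=\{x\in\T: z+\varphi(x)\in J\}.
\]
This is a periodic independent subset of $\T$. Suppose that $\varphi'$ is tied
to $\varphi$ along $\{w,-w\}$, and let $u,v$ be as above. The edges of the
spindle show that
\begin{equation}
\label{cover}
\bigl(I_{z+\varphi'(u)},\ I_{z+\varphi'(v)},\ I_{z+\varphi'(w)}\bigr)
\end{equation}
is a $w$-cover of $I_z$. Choose $z$ uniformly at random modulo the periods of
$J$. Each of these four layers has expected density $\delta$, so the expected
gain is $4\delta-1$. In particular,
\begin{equation}
\label{meangain}
\mathbb{E}\,b_w(I_z)\ge4\delta-1.
\end{equation}

For $h\in\Lambda$, put $F(h)=|J\cap(J-h)|$. A tie along $\{w,-w\}$ means that
$z+\varphi(w)$ and $z+\varphi'(w)$ are never both in $J$. Hence
\begin{equation}
\label{tie}
F(\varphi(w))+F(\varphi'(w))\le\delta.
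\end{equation}

Among the four sets $I,A,B,T$, only $I$ and $T$ can overlap, so the gain of a
cover is at most $|I\cap T|$. Applied to~\eqref{cover}, this gives
$4\delta-1\le F(\varphi'(w))$. By symmetry, $4\delta-1\le F(\varphi(w))$. Adding
these and using~\eqref{tie}, we get $\delta\le2/7$. So a single pair of tied
frames gives $\chi_f(X)\ge7/2$.

\section{An Improved Lower Bound}

\subsection{Bounding the Gain}

The argument above ignores the vertices that belong to none of $I,A,B,T$. Each
such vertex lowers the gain. We now locate some of them.

Call $x\in I$ a \emph{$w$-end} if $x-w\in I$ and $x+w\notin I$. A
\emph{$w$-pair} consists of two $w$-ends at distance 2 whose difference is
perpendicular to $w$. Its \emph{cap} is the vertex $m+w$, where $m$ is the
midpoint of the pair. The pair is \emph{open} if $m+w\in I$ and $m+2w\notin I$.
Otherwise it is \emph{closed}.

\begin{lem}
\label{gain}
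Let $U$ be the set of $w$-ends of $I$, and let $M$ be a periodic family of
pairwise disjoint closed $w$-pairs. Then $b_w(I)\le|U|-|M|$, where $|M|$ is the
number of pairs per vertex of $\T$.
\end{lem}
\begin{proof}
By symmetry, take $w=(0,2)$. Let $(A,B,T)$ be a $w$-cover. Put $E=I\cap T$, and
let $N$ be the complement of $I\cup A\cup B\cup T$. The gain equals $|E|-|N|$.
We use two observations. First, no neighbor of a vertex of $E$ lies in
$I\cup T$. Second, $A$ and $B$ together contain at most two vertices of any
triangle, so every triangle that avoids $I\cup T$ meets $N$.

Let $x\in E\setminus U$. Since $x\in T$, we have $x+w\notin I$, and therefore
$x-w\notin I$. Since $x\in I$, we also have $x-w\notin T$. So the triangle
\[
\Delta_0(x)=x+\{(-1,-1),\,(1,-1),\,(0,-2)\}
\]
avoids $I\cup T$, and hence meets $N$. Next, let $\{x,x+(4,0)\}$ be a pair of
$M$ that is contained in $E$. Every vertex of the triangle
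\[
\Delta_1(x)=x+\{(2,0),\,(1,-1),\,(3,-1)\}
\]
has a neighbor in this pair, so $\Delta_1(x)$ also meets $N$.

We claim that all these triangles are disjoint. Two translates of a triangle
meet only if they are equal or differ by a neighbor of the origin. As $I$ is
independent, two triangles of the same type are disjoint. If $\Delta_1(x)$ meets
$\Delta_0(x')$, then
\[
x'-x\in\{(0,0),\,(4,0),\,(1,1),\,(2,0),\,(3,1),\,(2,2)\}.
\]
The first two options are impossible because $x'\notin U$. The next three make
$x'$ adjacent to a vertex of the pair. In the last, $x'$ is the cap. But
$x'\in I$ and $x'+w\notin I$, whereas the pair is closed. This proves the claim.

Let $M'$ consist of the pairs of $M$ that are contained in $E$. We have shown
that $|N|\ge|E\setminus U|+|M'|$, so the gain is at most $|E\cap U|-|M'|$. Each
pair of $M\setminus M'$ contains a vertex of $U\setminus E$, so
$|E\cap U|\le|U|-|M\setminus M'|$. The lemma follows.
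\end{proof}

\subsection{Embedding Result}

In the Euclidean plane, rotating a frame through the angle $\cos^{-1}(5/6)$
produces a frame that is tied to it along all three axes. For a general norm
this is too much to expect, but two axes can always be tied at once.

\begin{lem}
\label{frames}
Every normed plane has frames $\varphi$ and $\varphi'$ with the following
properties.
\begin{enumerate}
\item[(a)] They are tied to each other along two of the three axes.
\item[(b)] For each of $\varphi$ and $\varphi'$, and for each axis, some frame
is tied to it along that axis.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that the norm is strictly convex. Let $a$ be a unit vector. By the
intermediate value theorem, there is a unit vector $b$ with $\|b-a\|=1$ and
$\det(a,b)>0$. The unit circles centered at $0$ and $a$ meet in $b$ and $a-b$,
which lie on opposite sides of the line $\R a$. Two distinct translates of a
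strictly convex closed curve meet in at most two points (see~\cite{MSW}), so $b$
is unique. Write $b=\tau(a)$. Uniqueness and compactness show that $\tau$ is
continuous. Uniqueness also gives $\tau^2(a)=\tau(a)-a$, and so $\tau^3(a)=-a$.

Choose a path $a(s)$, for $0\le s\le1$, in the unit circle from some point
$a(0)$ to $\tau(a(0))$. Extend it to all real $s$ by $a(s+1)=\tau(a(s))$. The
result is continuous and has period 6. Let $e_0,\dots,e_5$ be the neighbors of
the origin of $\T$ in cyclic order, and let $w_k=e_k+e_{k+1}$ be the diagonals.
Since $a(s+2)=a(s+1)-a(s)$, there is a frame $\varphi_s$ with
$\varphi_s(e_k)=a(s+k)$. It satisfies $\varphi_s(w_k)=W(s+k)$, where
$W(s)=a(s)+a(s+1)$.

On the annulus $(\R/6\Z)\times[0,1]$, define
\[
G(s,u)=\|W(s+u)-W(s)\|-1.
\]
The frames $\varphi_s$ and $\varphi_{s+u}$ are tied along $\{w_k,-w_k\}$ exactly
when $G(s+k,u)=0$. Clearly $G(s,0)=-1$. By strict convexity,
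\[
G(s,1)=\|2a(s)-a(s+1)\|-1>0.
\]
So for all $s$ and $k$ there is some $u$ with $G(s+k,u)=0$. Thus every
$\varphi_s$ has property (b).

The zero set of $G$ is compact and separates the bottom of the annulus from the
top. If a closed subset of the sphere separates two points, then so does one of
its components~\cite[Theorem~V.14.3]{New}. Collapsing each boundary circle to a
point, we obtain a compact connected set $K$, on which $G$ vanishes, that
separates the bottom from the top. The set $K'=\{(s,u):(s+1,u)\in K\}$ also
separates the bottom from the top.

Suppose that $K$ and $K'$ are disjoint. They have the same maximum height and
the same minimum height. So a vertical segment joins a highest point of $K$ to
the top without meeting $K'$, and another joins a lowest point of $K$ to the
bottom without meeting $K'$. Together with $K$, these segments form a connected
set that avoids $K'$ and joins the bottom to the top, a contradiction. Hence
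some $(s,u)$ satisfies $G(s,u)=G(s+1,u)=0$. The frames $\varphi_s$ and
$\varphi_{s+u}$ are then tied along the axes of $w_0$ and $w_1$.

For an arbitrary norm, apply the above to the strictly convex norms
$\|x\|+\frac1n\|x\|_2$. For each $n$ we obtain eight frames, two from (a) and
six from (b). They are bounded independently of $n$, so they converge along a
subsequence. The limits have the required properties for $\|\cdot\|$.
\end{proof}

\subsection{Discharging Result}

\begin{thm}
\label{main}
For every normed plane $X$ and every $\varepsilon>0$, there is a finite set
$P\subset X$ whose unit distance graph has independence ratio at most
$\frac3{11}+\varepsilon$. In particular, $\chi_f(X)\ge\frac{11}3$.
\end{thm}

We deduce the theorem from an inequality that involves only the lattice $\T$.
For an axis $\alpha=\{w,-w\}$, put $f_\alpha(I)=|I\cap(I-w)|$.

\begin{lem}
\label{lattice}
Let $I\subseteq\T$ be periodic and independent. Call one axis \emph{major}, and
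call the other two axes, $\alpha$ and $\beta$, \emph{minor}. Then
\begin{equation}
\label{key}
\sum_{w\text{ major}}b_w(I)+\frac12\sum_{w\text{ minor}}b_w(I)
\ \le\ f_\alpha(I)+f_\beta(I)+2-7|I|,
\end{equation}
where the first sum has two terms and the second has four.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the frames from Lemma~\ref{frames}, and let $J\subseteq\Lambda$ be periodic
and independent, with density $\delta$. Say that $\varphi$ and $\varphi'$ are
tied along the axes of $w_0$ and $w_1$. Add the inequalities~\eqref{tie} for
$w_0$ and $w_1$. After exchanging $\varphi$ and $\varphi'$ if necessary, we have
\[
F(\varphi(w_0))+F(\varphi(w_1))\le\delta.
\]
Apply Lemma~\ref{lattice} to the layers $I_z$ of $\varphi$, with these two axes
as the minor ones, and average over $z$. The average of
$f_\alpha(I_z)+f_\beta(I_z)$ is $F(\varphi(w_0))+F(\varphi(w_1))$. By
Lemma~\ref{frames}(b), inequality~\eqref{meangain} holds for all six diagonals.
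Therefore
\[
4(4\delta-1)\le\delta+2-7\delta,
\]
which says that $\delta\le\frac3{11}$. Lemma~\ref{periodic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lattice}]
A \emph{bond} of a vertex $x\in I$ is a diagonal $v$ with $x+v\in I$. We attach
three numbers to each $x\in I$.
\begin{itemize}
\item $g(x)$ is 1 if $x$ has exactly one major bond, and 0 otherwise.
\item $d(x)$ is the number of minor axes on which $x$ has two bonds.
\item $t(x)$ is the number of sides of the major axis on which both minor
diagonals are bonds of $x$.
\end{itemize}
A vertex outside $I$ is \emph{lonely} if it has exactly one neighbor in $I$. A
\emph{$w$-chain} is a maximal sequence of $w$-ends in which consecutive terms
form $w$-pairs; its terms lie on a line perpendicular to $w$. We assign initial
charges as follows.
\begin{itemize}
\item Each $x\in I$ gets $\ch(x)=1+d(x)-g(x)-t(x)$.
\item Each lonely vertex gets 1.
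\item Each finite $w$-chain that contains a closed pair gets 1 if $w$ is major,
and $\frac12$ if $w$ is minor.
\end{itemize}

\begin{cl}
\label{cl1}
The right side of~\eqref{key} minus the left side is at least the average charge
per vertex of $\T$.
\end{cl}
\begin{proof}
Write $\bar g$, $\bar d$, $\bar t$ for the sums of $g$, $d$, $t$ per vertex of
$\T$, and write $\bar c$ for the charge on chains per vertex of $\T$.

Let $n_k$ be the density of vertices outside $I$ with exactly $k$ neighbors in
$I$, where $0\le k\le3$. We have $\sum n_k=1-|I|$ and $\sum kn_k=6|I|$, so
$2-8|I|=2n_0+n_1-n_3$. The vertices counted by $n_3$ are the centers of the
equilateral triangles of side $\sqrt3$ in $I$. Each such triangle contributes 1
to $t$, at the vertex opposite its major side. Thus $n_3=\bar t$, and
\[
2-7|I|\ge|I|+n_1-\bar t.
\]

Apply Lemma~\ref{gain} to each diagonal $w$, letting $M$ consist of the first
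closed pair of each charged $w$-chain (in a fixed direction along the chains).
A vertex of $I$ is a $w$-end or a $(-w)$-end precisely when it has exactly one
bond on the axis $\{w,-w\}$. Also, $f_\alpha(I)$ equals half the density of
vertices with one bond on $\alpha$, plus the density of vertices with two. So
the left side of~\eqref{key} is at most
\[
\bar g+f_\alpha(I)+f_\beta(I)-\bar d-\bar c.
\]
Hence the difference of the two sides is at least
$|I|+\bar d-\bar g-\bar t+n_1+\bar c$, which is the average charge.
\end{proof}

It now suffices to move charge, by periodic rules, so that no charge is
negative. If $t(x)=2$, then $d(x)=2$. So $\ch(x)<0$ only when $d(x)=0$ and
$g(x)=t(x)=1$, and then $\ch(x)=-1$. We call such a vertex a \emph{corner}. A
corner has exactly three bonds. They are consecutive, and the middle one is
minor. Each corner will receive two payments of $\frac12$.

\subsubsection*{Phase 1}
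A \emph{request} consists of a diagonal $w$, a $w$-end $x$, and a side of the
line $x+\R w$ on which $x$ has no bond. Apply a symmetry of $\T$ so that
$x=(0,0)$, $w=(0,2)$, and the side is the right one. Then $(0,-2)\in I$, while
$(0,2)$, $(3,1)$, and $(3,-1)$ are not in $I$. Exactly one of the following
cases holds, and it determines the \emph{source} of the request.
\begin{enumerate}
\item[(i)] $(4,0)\notin I$. The source is $(2,0)$.
\item[(ii)] $(4,0)\in I$ and $(4,-2)\notin I$. The source is $(3,-1)$.
\item[(iii)] $(4,0),(4,-2),(4,2)\in I$. The source is $(1,1)$.
\item[(iv)] $(4,0)$ is a $w$-end. The source is the $w$-pair $\{(0,0),(4,0)\}$.
\end{enumerate}
In cases (i)--(iii) the source is lonely, and its neighbor in $I$ is $(0,0)$,
$(4,0)$, and $(0,0)$, respectively. Indeed, each of its other five neighbors
is either assumed to lie outside $I$ or is adjacent to a listed vertex of $I$.
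A request is \emph{open} if its source is an open pair.

\begin{enumerate}
\item[(R1)] Each corner makes two requests, one along each of its two outer
bonds, on the side away from its other bonds. A request that is not open is
paid $\frac12$ by its source in cases (i)--(iii), and by the chain containing
its source in case (iv).
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.5cm,y=.866cm]
\foreach \j in {-2,0,2,4} \foreach \i in {-4,-2,...,8}
  \fill[gray] (\i,\j) circle (1pt);
\foreach \j in {-3,-1,1,3} \foreach \i in {-3,-1,...,7}
  \fill[gray] (\i,\j) circle (1pt);
\draw[thick] (0,0)--(0,-2) (0,0)--(-3,-1);
\draw[line width=2.2pt] (0,0)--(-3,1);
\draw[dashed] (0,0)--(4,0)--(2,2)--cycle;
\foreach \i/\j in {0/0,0/-2,-3/-1,-3/1,4/0,2/2} \fill (\i,\j) circle (3pt);
\foreach \i/\j in {4/-2,7/-1,7/1,-1/3,2/4,5/3,3/-3}
  \draw[fill=white] (\i,\j) circle (3pt);
\node[below right] at (0,0) {$x$};
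\node[below left] at (0,-2) {$y$};
\node[below right] at (3,-3) {$y'$};
\node[right] at (4.1,0) {$p$};
\node[above] at (2,2.1) {$q$};
\node[right] at (4.1,-2) {$p_0$};
\node[right] at (7.1,-1) {$p_1$};
\node[right] at (7.1,1) {$p_2$};
\node[above] at (-1,3.1) {$q_0$};
\node[above] at (2,4.1) {$q_1$};
\node[above] at (5,3.1) {$q_2$};
\end{tikzpicture}
\caption{A corner $x$ with an open request. Black vertices are in $I$, and white
vertices may or may not be. The thickest segment is the major bond of $x$.}
\label{corner}
\end{figure}

\subsubsection*{Phase 2}
Now we pay the open requests. Put a corner $x$ in \emph{standard position}:
$x=(0,0)$, its bonds are $(0,-2)$, $(-3,-1)$, $(-3,1)$, and the major axis is
$\pm(3,-1)$. As in Figure~\ref{corner}, let
\begin{align*}
p&=(4,0), & p_0&=(4,-2), & p_1&=(7,-1), & p_2&=(7,1),\\
q&=(2,2), & q_0&=(-1,3), & q_1&=(2,4), & q_2&=(5,3),
\end{align*}
and let $y=(0,-2)$ and $y'=(3,-3)$. The \emph{minor request} of $x$ has
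$w=(0,2)$; in case (iv) its pair is $\{x,p\}$, with cap $q$. The \emph{major
request} has $w=(3,-1)$; in case (iv) its pair is $\{x,q\}$, with cap $p$.

Suppose that one of these requests is open. Then $p,q\in I$. Bonds of $p$ can
lead only to $p_0,p_1,p_2$, and bonds of $q$ only to $q_0,q_1,q_2$. Among these
six, the major bonds are those leading to $p_1$ and $q_0$. The major request is
open exactly when $q_0\in I$ and $p_1\notin I$. The minor request is open
exactly when $p_0\in I$ and $q_1\notin I$.

\begin{enumerate}
\item[(R2)] If the major request of $x$ is open, then $x$ takes $\frac12$ from
$y$ if $y'\in I$, and from $p$ otherwise.
\item[(R3)] Suppose that the minor request of $x$ is open.
\begin{enumerate}
\item[(a)] If $q_0\notin I$, then $x$ takes $\frac12$ from $q$.
\item[(b)] If $q_0\in I$ and $p_1\notin I$, then $x$ takes $\frac12$ from $p$.
\item[(c)] If $q_0,p_1\in I$, then $p$ makes a request on the side containing
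$(4,2)$. It uses $w=(-3,1)$ if $p_2\notin I$, and $w=(-3,-1)$ if $p_2\in I$.
This request is paid as in (R1), and the payment goes to $x$.
\end{enumerate}
\end{enumerate}

\begin{cl}
\label{cl2}
The requests in (R3c) are well defined and are not open. No request is made
twice.
\end{cl}
\begin{proof}
In (R3c), $p$ has bonds leading to $p_0$ and $p_1$, and possibly to $p_2$. In
either case $p$ is a $w$-end with no bond on the side containing $(4,2)$.
Suppose that the source is a pair. If $p_2\notin I$, then its cap is $q$, and
$q+w=q_0\in I$. If $p_2\in I$, then its cap is $x$, and $x+w=(-3,-1)\in I$. So
the pair is closed.

The vertex $p$ is not a corner, since it has either two bonds, or three with the
middle one major. So its request differs from those in (R1). The request also
determines $x$. Indeed, $p$ has exactly one minor bond that is not on the axis
of $w$; the vector $x-p$ has length 2, is perpendicular to this bond, and points
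away from the other bonds of $p$.
\end{proof}

Thus every corner receives exactly 1. It remains to check that nothing pays more
than its charge.

\begin{cl}
\label{cl3}
Each lonely vertex pays at most two requests.
\end{cl}
\begin{proof}
Place the lonely vertex at $z=(2,0)$ and its neighbor in $I$ at $u=(0,0)$. A
request of type (i) with source $z$ is made by $u$, and is determined by a bond
$(0,2\sigma)$ of $u$, where $\sigma=\pm1$. A request of type (ii) or (iii) with
source $z$ involves a vertex $s\in I$ at distance 2 from $u$ and $\sqrt3$ from
$z$. So $s=(2,2\sigma)$, where $\sigma=\pm1$. Given $s$ and the type, the request
is determined. In type (ii) it is made by $s$, and $s$ has exactly one bond
perpendicular to $s-u$. In type (iii) it is made by $u$, and $s$ has two such
bonds. Finally, $(0,2\sigma)$ and $(2,2\sigma)$ are adjacent, so they are not
both in $I$. Hence each value of $\sigma$ accounts for at most one request.
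\end{proof}

\begin{cl}
\label{cl4}
A chain that pays a request is finite. It pays at most two requests if its
direction is major, and at most one if its direction is minor.
\end{cl}
\begin{proof}
Whenever a vertex makes a request, it has a bond on the opposite side. In the
coordinates of Phase~1, this means that $(-3,1)$ or $(-3,-1)$ is in $I$, and so
$(-4,0)\notin I$. Therefore the vertex is first or last in its chain. By
periodicity the chain is finite, and it pays at most two requests.

Now let the direction be minor, say $w=(0,2)$. If a corner makes a request from
the left end of the chain, then the major axis is $\pm(3,-1)$. If a corner makes
a request from the right end, then the major axis is $\pm(3,1)$. So these cannot
both happen. The only other requests in a minor direction come from (R3c) with
$p_2\in I$. In the notation of that rule, the chain begins $p,q$. It stops
there, because the next position $(0,4)$ is adjacent to $q_0$. Every vertex that
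makes a request in a minor direction has three bonds. But $q$ has at most two,
since $q_1\notin I$. So $q$ makes no request on this chain.
\end{proof}

\begin{cl}
\label{cl5}
Each vertex of $I$ that pays under (R2), (R3a), or (R3b) has charge at least 1
and makes at most two payments.
\end{cl}
\begin{proof}
A vertex that pays in the role of $y$ has two major bonds, leading to $y'$ and
$(-3,-1)$. A vertex that pays in the role of $p$ or $q$ has no major bond. So we
can treat the two kinds separately.

Consider $y$. We have $g(y)=0$. On the side of the major axis containing $x$,
the vertex $y$ has exactly one minor bond, because $(3,-1)\notin I$. So
$t(y)\le1$. If $t(y)=1$, then $y$ has both vertical bonds, and $d(y)\ge1$. Hence
$\ch(y)\ge1$. Moreover, $y$ pays at most one corner on each side of the major
axis, and pays it once.

Now let $v$ pay in the role of $p$ or $q$. In the first case its bonds lead only
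to $p_0$ or $p_2$, and in the second only to $q_2$. Either way
$d(v)=g(v)=t(v)=0$, so $\ch(v)=1$. Let $H$ be the hexagon formed by the six
vertices at distance 2 from $v$. Two opposite vertices of $H$ lie on the line
through $v$ perpendicular to the major axis. Call them \emph{side points}.
Deleting them from $H$ leaves two edges, which we call \emph{cross edges}.
Suppose that $v$ pays a corner $x$. Then $x\in H$, and we read off the following
from the standard position.
\begin{itemize}
\item One of the two vertices next to $x$ on $H$ is in $I$; call it the
\emph{mate} of $x$. The other is not in $I$, because $(2,-2)$ and $(-2,2)$ are
adjacent to $y$ and $(-3,1)$, respectively.
\item If $v=p$, then $x$ and its mate form a cross edge.
\item If $v=q$, then $x$ is a side point, and $v$ has no bond perpendicular to
the segment joining $x$ to its mate.
\end{itemize}

\emph{Case 1: $v$ pays some corner $x$ under (R3b).} Put $x$ in standard
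position. Then $v=p$, and the vertices of $H$ in order are
\[
x,\quad q,\quad (6,2),\quad (8,0),\quad (6,-2),\quad (2,-2).
\]
The side points are $(6,2)$ and $(2,-2)$. We show that $v$ pays only $x$, which
receives at most two payments. The last two vertices in the list are adjacent to
$p_0$, so they are not in $I$. Hence $(8,0)$ has no mate on its cross edge. The
vertex $q$ is not a corner, since $q_1\notin I$. If $(6,2)$ were paid, then its
mate would be $q$, and $v$ would have no vertical bond. But $p_0\in I$.

In the remaining cases $v$ pays each corner at most once.

\emph{Case 2: $v$ pays a side point.} Label $H$ as $h_0,\dots,h_5$ in order, so
that $h_0$ is this side point, $h_1\in I$, and $h_5\notin I$. Now $h_4$ is not
paid, since its mate would be $h_5$. Also $h_1$ is not paid, since $h_0\in I$.
If $h_2$ is paid, then $h_3\notin I$. So $v$ pays at most two corners.

\emph{Case 3: $v$ pays only under (R2).} It suffices to show that the two
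vertices next to a side point are not both paid. Put one of them, $x$, in
standard position, so that $v=p$ and the other is $\tilde x=(6,-2)$. Suppose
that $\tilde x$ is paid. Then $\tilde x$ is a corner with mate $(8,0)$. The
vertices $(3,-1)$, $(6,0)$, $(9,-1)$ are adjacent to $v$ or to $(8,0)$, so the
three bonds of $\tilde x$ are the remaining three diagonals. One of them leads
to $(3,-3)=y'$. So (R2) directs $x$ to $y$, and $v$ does not pay $x$.
\end{proof}

By Claims~\ref{cl2}--\ref{cl5}, every final charge is nonnegative. The rules are
periodic, so they preserve the average charge. Claim~\ref{cl1} now
gives~\eqref{key}.
\end{proof}

Inequality~\eqref{key} is sharp. Map $\T$ to $\Z/7\Z$ by $e_0\mapsto2$ and
$e_1\mapsto4$, and let $I$ be the preimage of $\{0,1\}$. One axis maps to $0$;
it has $f=\frac27$ and $b_w=0$. The other two map to $\pm1$; they have
$f=\frac17$ and $b_w=\frac17$. For example, if $w\mapsto-1$, we can take $A,B,T$
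to be the preimages of $\{2,3\}$, $\{4,5\}$, $\{6,0\}$. Equality holds
in~\eqref{key} for each choice of the major axis.

\section{Variants and Open Questions}

Theorem~\ref{main} also bounds the density of measurable sets. For arbitrary
norms, the Moser spindle gives the bound $\frac27\approx0.2857$.

\begin{cor}
\label{measurable}
In every normed plane, a measurable set with no two points at distance 1 has
upper density at most $\frac3{11}\approx0.2727$.
\end{cor}
\begin{proof}
We use the averaging argument of Larman and Rogers~\cite{LR}. Let $P$ be as in
Theorem~\ref{main}. The set contains at most a fraction
$\frac3{11}+\varepsilon$ of each translate of $P$. Integrate over the
translations in a disc, and let the radius tend to infinity.
\end{proof}

The Euclidean graph $G'_d$ of~\cite{CR} has as its core the ball of radius $d$
in the triangular lattice. For each diagonal $w$, a spindle is attached at every
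pair $x,x+w$ in the core, and the spindles for a given $w$ are translates of one
another. Cranston and Rabern asked whether the limit of $\chi_f(G'_d)$ exceeds
$\frac{105}{29}$.

\begin{cor}
\label{CRgraphs}
We have $\lim_{d\to\infty}\chi_f(G'_d)\ge\frac{29}8>\frac{105}{29}$.
\end{cor}
\begin{proof}
Let $I\subseteq\T$ be periodic and independent, and let $b=\sum_w b_w(I)$,
summed over all six diagonals. Adding~\eqref{key} over the three choices of
major axis gives $2b\le2\sum_\alpha f_\alpha(I)+6-21|I|$. Every $w$-cover
satisfies $|I\cap T|\le|I|-f_\alpha(I)$, where $\alpha$ is the axis of $w$. So
$2\sum_\alpha f_\alpha(I)\le6|I|-b$. Together these give $b\le2-5|I|$. Hence any
six covers $(A_w,B_w,T_w)$ of $I$ satisfy
\[
11|I|+\sum_w\bigl(|A_w|+|B_w|+|T_w|\bigr)\le8.
\]

Give each core vertex of $G'_d$ weight 11 and each spindle vertex weight 1,
adding weights if vertices coincide. If the core has $n$ vertices, then the
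total weight is $(29-o(1))n$. An independent set of $G'_d$ determines finite
sets $I,A_w,B_w,T_w$, as in~\eqref{cover}. The core is a hexagon, so we can
repeat these sets periodically, leaving gaps of bounded width between the
copies. The displayed inequality then shows that the independent set has weight
at most $(8+o(1))n$.
\end{proof}

The main problem left open is to close the gap between $\frac{11}3$ and 4.

\begin{question}
Is $\chi_f(X)\ge4$ for every normed plane $X$?
\end{question}

A positive answer would be best possible, and by~\cite{ABS} it would determine
$\chi_f(X)$ for almost all norms. It would also contain the theorem
of~\cite{MRVZ}, and would replace $\frac3{11}$ by $\frac14$ in
Corollary~\ref{measurable}. Even this consequence appears to be open.

\begin{question}
Is there a normed plane in which some measurable set with no two points at
distance 1 has upper density greater than $\frac14$?
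\end{question}

\end{document}
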